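\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition*}{Definition}
}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\form}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
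\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title{A classification of groups generated by transvection subgroups, including the groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~G.~Timmesfeld studied the groups generated by a conjugacy class of abelian subgroups, any two of which commute or are opposite root groups of a group $\mathrm{(P)SL}_2(k)$. His classification uses the commuting pairs to build a geometry of rank at least two, and it does not reach the groups of rank one.
We settle the case without commuting pairs, for all fields of characteristic different from~$2$ with more than three elements. The class is then always a Moufang set, and it arises from a simple Lie algebra generated by extremal elements. We assume no finiteness, linearity or double transitivity.

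The proof works in every rank. It therefore characterizes, by one condition on pairs of subgroups, four families of exceptional groups of rank one along with the groups of the Moufang quadrangles of type $E_6$, $E_7$ and $E_8$.
\end{abstract}

\vspace*{2ex}\noindent
{\tt MSC-2020}: primary: 20E42, 20G15, 20G41, 17B60; secondary: 20B22, 17B70, 51E12.

\noindent
{\tt keywords}: transvection subgroups, abstract root subgroups, Moufang sets, Moufang quadrangles, extremal elements, exceptional groups

\tableofcontents

\section{Introduction}

By the work of Jacques Tits and Richard Weiss \cite{TW}, the simple algebraic groups of relative rank at least two can be recognized from their root groups. The commutator relations between these subgroups produce an algebraic structure, and this structure can then be classified. In relative rank one, any two root groups are opposite and there are no such relations. The corresponding objects, the Moufang sets, have not been classified.

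Boelaert and De Medts \cite{BD} showed that every Moufang quadrangle in characteristic different from $2$ can be built from a Jordan algebra $J$ and a $J$-module. For the quadrangles of type $E_6$, $E_7$ and $E_8$, the Peirce space $J_0$ in their construction is one-dimensional. It parametrizes a long root subgroup, and the conjugates of this subgroup have the following property, which makes sense in any group.

\begin{definition*}
Two subgroups $A,B$ of a group $G$ form an {\em $\SL_2$-pair} if there are a commutative field $K$, with $\cha(K)\neq2$ and $|K|>3$, and a homomorphism $\SL_2(K)\to G$ that maps the upper and lower unitriangular subgroups isomorphically onto $A$ and $B$.

A conjugacy class $\Sigma$ of subgroups of a non-abelian group $G$ is a {\em class of transvection subgroups} if it generates $G$ and any two of its members commute or form an $\SL_2$-pair. The field may depend on the pair, and no relation between the homomorphisms for different pairs is required.
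\end{definition*}

For a fixed field $k$, these are the $k$-transvection subgroups of Timmesfeld \cite{Tim90,Tim01}. His classification, like the geometric treatment by Cuypers \cite{Cuy}, needs commuting members of $\Sigma$, from which a polar space is constructed. If {\em every} two distinct members form an $\SL_2$-pair, there is no polar space to work with. For finite groups this situation is within reach of finite group theory; the prototype is Aschbacher's characterization \cite{Asch} of the symplectic and unitary groups, and a geometric relative is the characterization of the finite hermitian unitals in \cite{GSV1}. For infinite groups it has, to the best of our knowledge, remained open.

The aim of this paper is to solve this case. Our method turns out not to depend on the rank, so we treat all classes of transvection subgroups at once.

\begin{maintheorem}
Let $\Sigma$ be a class of transvection subgroups of a group $G$. Then $G$ acts on a central simple Lie algebra $\g$ over a field $k$, and $\g$ is spanned by a set $\E$ of extremal elements, any two of which commute or generate $\sla_2(k)$, such that the following hold.
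\begin{compactenum}[\rm (i)]
\item The members of $\Sigma$ act faithfully, and their images are the groups $\exp(k\ad e)$ with $e\in\E$. The kernel $N$ of the action contains $Z(G)$, and $[N,G]$ is locally nilpotent.
\item If $\cha(k)\neq3$, then $\E$ is the set of all extremal elements of $\g$.
\item Suppose that no two distinct members of $\Sigma$ commute. Then $N=Z(G)$, the group $G$ is doubly transitive on $\Sigma$, and $G/Z(G)$ is the little projective group of a Moufang set on $\Sigma$ whose root groups are nilpotent of class at most $2$.
\item Suppose that $\cha(k)\neq3$ and that $G$ is generated by finitely many members of $\Sigma$. Then $G/N\cong\GG(k)^+$, where $\GG$ is an adjoint absolutely simple $k$-group with relative root system $C_n$ or $BC_n$, $n\geq1$, whose longest roots have multiplicity one. In the situation of {\rm (iii)} we have $n=1$. Conversely, each of these groups $\GG(k)^+$ has a class of transvection subgroups.
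\end{compactenum}
\end{maintheorem}

The groups in (iv) can be read off from the tables in \cite{Tits66}. The classical ones belong to symplectic forms, to isotropic hermitian forms over quadratic field extensions, to isotropic skew-hermitian forms over quaternion division algebras, and to quadratic forms of Witt index two. The exceptional ones have the following Tits indices:
\[
\begin{array}{c|l}
n&\text{Tits indices}\\ \hline
1\rule{0pt}{2.8ex}&{}^{3,6}\!D_{4,1}^{9},\quad {}^2\!E_{6,1}^{35},\quad E_{7,1}^{66},\quad E_{8,1}^{133}\\[.6ex]
2&{}^2\!E_{6,2}^{16'},\quad E_{7,2}^{31},\quad E_{8,2}^{66}\\[.6ex]
3&E_{7,3}^{28}
\end{array}
\]
The second row consists of the groups studied in \cite{BD}. The main new result is (iii), together with the case $n=1$ of (iv). When there are commuting pairs, our theorem is close to those of \cite{Tim90,Tim01,Cuy}, but we use none of their results and impose no further conditions on $\Sigma$.

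The passage in the other direction is well known. Cohen, Steinbach, Ushirobira and Wales \cite{CSUW} obtained root subgroups in Timmesfeld's sense from extremal elements, and Cohen and Ivanyos \cite{CI} developed a geometry common to both notions. Moufang sets are constructed from Lie algebras and structurable algebras in \cite{BDS,CM}, and quadrangular algebras are related to extremal elements in \cite{DM}. Our task is to find a Lie algebra when only an abstract group is given.

The heart of the proof is a study of the group generated by $L=\langle A,B\rangle$ and a third member $C$ of $\Sigma$ that commutes with no $L$-conjugate of $A$. We show that the $L$-conjugates of $A$ and of $C$ already form a full conjugacy class of this group. This forces the members of $\Sigma$ to carry compatible field structures, and it shows that the interaction of $C$ with $L$ is described by a binary quadratic form. These quadratic forms provide the linear relations in $\g$.

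\paragraph{Organization of the paper}
Section~\ref{sec2} contains some formulas in $\SL_2$, the geometry of $\Sigma$, and the results that we quote. In Section~\ref{sec3} we analyze two intersecting lines of this geometry; the outcome is Theorems~\ref{th:reflection} and~\ref{th:quadratic}. In Section~\ref{sec4} we construct the field, the Lie algebra and the root groups, and we deduce the Main Theorem.

\section{Preliminaries}\label{sec2}

Groups act on the right, and $A^\#$ denotes the set of non-trivial elements of a group $A$. All fields are commutative, have characteristic different from $2$ and have more than three elements, except in Section~\ref{sec:final}.

\subsection{The group $\SL_2(K)$}

The group $\SL_2(K)$ acts on row vectors, and its only proper normal subgroups are $1$ and $\{\pm1\}$. We write $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. The {\em transvections} with center $K\xi$ are the maps
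\[ \tau_\xi(s)\colon\eta\mapsto\eta+s(\eta\wedge\xi)\xi\qquad(s\in K). \]
They satisfy $\tau_{t\xi}(s)=\tau_\xi(t^2s)$ and $g^{-1}\tau_\xi(s)g=\tau_{\xi g}(s)$. The transvections, including the identity, are the elements of trace $2$. We denote the points $K(1,t)$ and $K(0,1)$ of the projective line by $t$ and $\infty$. The transvections with center $\infty$ and $0$ are
\[ u(s)=\tau_{(0,1)}(s)=\begin{bmatrix}1&s\\0&1\end{bmatrix},\qquad v(s)=\tau_{(1,0)}(-s)=\begin{bmatrix}1&0\\s&1\end{bmatrix}, \]
and $u(s)$ maps $t$ to $t+s$. By a change of basis of determinant one, we can move any two distinct points to $\infty$ and $0$.

\begin{definition}
If $g\in\SL_2(K)$ and $\tr g\neq2$, the {\em Cayley transform} of $g$ is the traceless matrix
\begin{equation}\label{eq:cayley}
C(g)=(g+1)(g-1)^{-1}=\frac{2g-\tr g}{\tr g-2}.
\end{equation}
It determines $g$, because $C(g)-1=2(g-1)^{-1}$. We have $C(g^{-1})=-C(g)$ and $C(-1)=0$.
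\end{definition}

\begin{lemma}\label{lem:matrix}
Let $g=\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right]\in\SL_2(K)$ move the point $\infty$, so that $\gamma\neq0$.
\begin{compactenum}[\rm (i)]
\item We have $g=u\bigl(\tfrac{\alpha-1}{\gamma}\bigr)\,v(\gamma)\,u\bigl(\tfrac{\delta-1}{\gamma}\bigr)$.
\item There is a unique decomposition $g=yz$ with $y$ a transvection and $z\in u(K)$. Here $z=u\bigl(\tfrac{\tr g-2}{\gamma}\bigr)$, and $y$ is non-trivial with center $b=\tfrac{1-\alpha}{\gamma}\neq\infty$.
\item If $z\neq1$ and $(\rho,\sigma)$ is the second row of $C(g)$, then $z=u(2/\rho)$ and $b=(\sigma-1)/\rho$.
\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) is a matrix multiplication. The matrix $gu(-s)$ has trace $\tr g-\gamma s$ and the same first column as $g$; this gives (ii). Part (iii) follows from $\rho=2\gamma/(\tr g-2)$ and $\sigma=(\delta-\alpha)/(\tr g-2)$.
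\end{proof}

\subsection{The geometry of a class of transvection subgroups}

From now on, $\Sigma$ is a class of transvection subgroups of $G$. We refer to its members as {\em points}, and we write $Z_p$ for the point $p$ when we regard it as a subgroup. All $Z_p$ are abelian. We write $p\perp q$ if $Z_p$ and $Z_q$ commute; in this case $Z_p$ fixes $q$. Otherwise $p$ and $q$ are {\em collinear}; in particular, they are distinct.

If $p$ and $q$ are collinear, the {\em line} $m=pq$ is the orbit of $p$ under $L_m:=\langle Z_p,Z_q\rangle$. The group $L_m$ is $\SL_2(K)$ or $\PSL_2(K)$ for some field $K$. This identifies $m$ with the projective line over $K$, and $Z_a$, for $a\in m$, with the group of transvections with center $a$. We call such an identification {\em coordinates on $m$}. Any two distinct points of $m$ are collinear and generate $L_m$. Hence distinct lines share at most one point. Every line has at least six points, and $Z_a$ acts regularly on $m\setminus\{a\}$.

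\begin{definition}
\begin{compactenum}[\rm (i)]
\item The {\em reflection} $\eps_m$ is the image of $-1$ in $L_m$. It generates the center of $L_m$.
\item Let $p,q$ be collinear and $x\in Z_p^\#$. We denote by $\iota_q(x)$ the unique element of $Z_q^\#$ such that
\[ q^x=p^{\iota_q(x)}. \]
\end{compactenum}
\end{definition}

The maps $\iota_q$ are compatible with conjugation in $G$. In coordinates on $pq$ we have $\iota_0(u(s))=v(1/s)$, and therefore
\begin{equation}\label{eq:iota}
\iota_{K\eta}\bigl(\tau_\xi(s)\bigr)=\tau_\eta\Bigl(\frac{-1}{s\,(\xi\wedge\eta)^2}\Bigr).
\end{equation}
In particular $\iota_p(\iota_q(x))=x$ and $\iota_q(x^{-1})=\iota_q(x)^{-1}$.

\begin{lemma}\label{lem:basic}
\begin{compactenum}[\rm (i)]
\item If $p$ is collinear with some point of a line $m$, then it is collinear with all points of $m$ but at most one.
\item If $p,a,b,q$ is a path in the collinearity graph, possibly with repetitions, then some $c\in ab\setminus\{a,b\}$ is collinear with $p$ and $q$.
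\item Any two points are collinear with a common point.
\item If $p\neq q$, then $Z_p\cap Z_q=1$.
\end{compactenum}
\end{lemma}
\begin{proof}
If $p\perp a$ and $p\perp b$ for distinct $a,b\in m$, then $Z_p$ centralizes $L_m$. This proves (i), and (ii) follows. Each $Z_p$ stabilizes every connected component of the collinearity graph. Since these subgroups generate a transitive group, the graph is connected, and (iii) follows from (ii). Finally, let $1\neq x\in Z_p\cap Z_q$ and let $a$ be collinear with $p$. Then $a^x\neq a$, so $a$ is also collinear with $q$, and the line through $a$ and $a^x$ contains $p$ and $q$. As $x$ fixes only one point of this line, $p=q$.
\end{proof}

\subsection{Extremal elements, algebraic groups and Moufang sets}

A non-zero element $e$ of a Lie algebra $\g$ over $k$ is {\em extremal} if $[e,[e,\g]]\subseteq ke$. We then put $\exp(s\ad e)=1+s\ad e+\frac12s^2(\ad e)^2$. For a semisimple $k$-group $\GG$, we write $\GG(k)^+$ for the subgroup generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. We will need the following results for part (iv) of the Main Theorem.

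\begin{theorem}\label{th:quoted}
\begin{compactenum}[\rm (i)]
\item {\rm\cite[Theorem 4.1]{CSUW}} A Lie algebra generated by finitely many extremal elements is finite-dimensional.
\item {\rm\cite[Theorem 1.1 and Section 2]{St}, \cite[Theorem 4.1.8]{BDS}} Let $\cha(k)\neq2,3$, and let $\g=\bigoplus_{i=-2}^2\g_i$ be a finite-dimensional central simple $\mathbb Z$-graded Lie algebra with $\g\neq\g_0$. Then $\GG=\Aut(\g)^\circ$ is an adjoint absolutely simple $k$-group, and $\g=[\Lie(\GG),\Lie(\GG)]$.
\item {\rm\cite{Tits64}} If $\GG$ is adjoint, absolutely simple and isotropic, then $\GG(k)^+$ is a simple group.
\end{compactenum}
\end{theorem}

A {\em Moufang set} is a set $X$, with $|X|\geq3$, together with groups $U_p$ of permutations of $X$, for $p\in X$, called the {\em root groups}. It is required that $U_p$ fixes $p$, acts regularly on $X\setminus\{p\}$, and permutes the groups $U_q$ by conjugation. The group generated by all $U_p$ is the {\em little projective group}.

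\section{Two intersecting lines}\label{sec3}

\begin{notation}
Let $\ell$ and $m$ be distinct lines through a point $a$. We write $B_\ell$ and $B_m$ for the stabilizers of $a$ in $L_\ell$ and $L_m$, and we consider the following set of lines through $a$:
\[ \Ss(\ell,m):=\{m\}\cup\{\ell^g\mid g\in B_m\}. \]
We call the pair $(\ell,m)$ {\em isotropic} if $p\perp c$ for some $p\in\ell\setminus\{a\}$ and $c\in m\setminus\{a\}$, and {\em anisotropic} otherwise.
\end{notation}

Most of this section is devoted to the proof of the following symmetry.

\begin{proposition}\label{prop:sym}
We have $\ell^{\eps_m}\neq\ell$ and $\Ss(\ell,m)=\Ss(m,\ell)$.
\end{proposition}

\subsection{Isotropic pairs}

An isotropic pair leads to the dual affine plane that is familiar from the theory of symplectic transvection groups; see \cite{Cuy,Tim01}. We include the short argument that we need.

\begin{proof}[Proof of Proposition~\ref{prop:sym} for isotropic pairs]
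Let $p\perp c$ be as above. Choose coordinates on $m$, with $c=K\xi_0$ and $a=K\eta_0$. The stabilizer of the vector $\xi_0$ is $Z_c$, which fixes $p$. We can thus define $p_\xi:=p^g$ whenever $\xi=\xi_0g$. By Lemma~\ref{lem:basic}(i), $K\xi$ is the only point of $m$ that is not collinear with $p_\xi$. For any other point $K\eta$ of $m$, the line joining it to $p_\xi$ is
\begin{equation}\label{eq:affline}
\{K\eta\}\cup\{p_{\xi+t\eta}\mid t\in K\}.
\end{equation}
The map $\xi\mapsto p_\xi$ is injective. Indeed, $p_\xi=p_{\xi'}$ implies $\xi'=t\xi$ for some $t$. For $\eta\notin K\xi$, the line through $p_\eta$ and $p_\xi$ then meets $m$ in $K(\xi-\eta)$ and in $K(t\xi-\eta)$, so $t=1$.

The images of $\ell$ under $B_m$ are the lines $\ell_s=\{a\}\cup\{p_{s\xi_0+t\eta_0}\mid t\in K\}$ with $s\in K^*$. In particular $\ell^{\eps_m}=\ell_{-1}\neq\ell$. These lines contain every point of $p^{L_m}$ that is collinear with $a$. By symmetry, the images of $m$ under $B_\ell$ contain every point of $c^{L_\ell}$ that is collinear with $a$.

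Now let $s\neq1$ and $q=p_{s\xi_0+\eta_0}\in\ell_s$. By \eqref{eq:affline}, $q$ lies on the line $pb$, where $b=K((s-1)\xi_0+\eta_0)\in m\setminus\{a\}$. Hence $q\in c^{Z_aZ_p}\subseteq c^{L_\ell}$, and so $\ell_s=aq$ is an image of $m$ under $B_\ell$. This shows that $\Ss(\ell,m)\subseteq\Ss(m,\ell)$, and the other inclusion follows by symmetry.
\end{proof}

\subsection{Anisotropic pairs}

Throughout this subsection, $m$ is a line with coordinates over $K$, and $p\notin m$ is collinear with all points of $m$. Since $pa\setminus\{a\}=p^{Z_a}$, the pair $(pa,m)$ is anisotropic for every $a\in m$; conversely, every anisotropic pair has this form. In particular, all that we prove about $p$ and $m$ also holds for a point $b\in m\setminus\{a\}$ and the line $pa$. The reader should keep in mind that coordinates on $pa$ involve a field which, so far, has no relation with $K$.

For $a\in m$, we put
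\begin{align*}
W_a&:=\{p^g\mid g\in L_m,\ a^g\neq a\},\\
S_a&:=\{b^f\mid b\in m\setminus\{a\},\ f\in L_{pa},\ a^f=a\}.
\end{align*}

\begin{lemma}\label{lem:W}
\begin{compactenum}[\rm (i)]
\item The stabilizer of $p$ in $L_m$ is contained in $\langle\eps_m\rangle$.
\item For all $b\in m\setminus\{a\}$, we have $W_a=\{b^f\mid f\in L_{pa},\ a^f\neq a\}$. In particular, $W_a\cup S_a$ is the orbit of $b$ under $L_{pa}$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $g\in L_m$ move $a$. By Lemma~\ref{lem:matrix}(ii), $g=yz$ with $z\in Z_a$ and $y\in Z_c^\#$ for some $c\in m\setminus\{a\}$. If $p^g=p$, then $p^y=p^{z^{-1}}$ lies on both $pc$ and $pa$, so $p^y=p$. This is impossible, as $p$ and $c$ are collinear. Since every non-central element of $L_m$ moves some point of $m$, we get (i).

Next, write $c=b^{z'}$ with $z'\in Z_a$. Then $p^g=c^{\iota_p(y)z}=b^f$, where $f=z'\iota_p(y)z\in L_{pa}$ moves $a$. This is one inclusion in (ii). The other one follows by interchanging $(p,m)$ and $(b,pa)$.
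\end{proof}

In a finite hermitian unital, $\SL_2(q)$ acts regularly on the complement of a block; this is the starting point of \cite{GSV2}. The next lemma and Proposition~\ref{prop:closed} show that our hypotheses enforce the same behavior.

\begin{lemma}\label{lem:free}
We have $p^{\eps_m}\neq p$. Consequently $L_m=\SL_2(K)$, and $L_m$ acts freely on the orbit of $p$.
\end{lemma}
\begin{proof}
Suppose that $\eps_m$ fixes $p$. Let $a,b\in m$ be distinct and let $y\in Z_b^\#$. We choose coordinates with $a=\infty$, $b=0$ and $y=v(\gamma)$. By Lemma~\ref{lem:matrix}(ii), $-y=y'u(4/\gamma)$, where $y'$ has center $-2/\gamma$. Put
\[ z:=u(-2/\gamma)=\iota_a(y)^{-2},\qquad x:=\iota_p(y),\qquad x':=\iota_p(y'). \]
Then $b^x=p^y=p^{y'z^{-2}}=b^{zx'z^{-2}}$.

We now use coordinates on $pa$ with $a=\infty$ and $p=0$, say $z=u(s)$, $x=v(t)$ and $x'=v(t')$. By Lemma~\ref{lem:W}(i) for $b$ and $pa$,
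\[ u(s)v(t')u(-2s)=\pm v(t). \]
The first column of the left hand side has entries $1+st'$ and $t'$. As $st'\neq0$, the sign is negative, $t'=-t$ and $s=2/t$. Hence $z=\iota_a(x)^2$, and we conclude that
\begin{equation}\label{eq:bad}
\iota_a(\iota_p(y))=\iota_a(y)^{-1}\quad\text{for all distinct $a,b\in m$ and all $y\in Z_b^\#$.}
\end{equation}
Let $c$ be a third point of $m$. By \eqref{eq:bad}, the element $y''=\iota_c(x)$ equals $\iota_c(y)^{-1}$. Applying \eqref{eq:bad} to $y$ and to $y''$, we get
\[ \iota_a(y)^{-1}=\iota_a(x)=\iota_a(y'')^{-1}=\iota_a(\iota_c(y)). \]
For $(a,b,c)=(\infty,0,1)$ and $y=v(\gamma)$, formula \eqref{eq:iota} turns this into $u(-1/\gamma)=u(-\gamma)$. So $\gamma^2=1$ for all $\gamma\in K^*$, contradicting $|K|>3$.
\end{proof}

By Lemma~\ref{lem:W}(ii), an element of $Z_p$ can move a point of $W_a$ out of $W_a$ only by moving it into $S_a$. The next lemma describes the points that lie in $S_a$ for several choices of $a$. We will use it twice.

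\begin{lemma}\label{lem:key}
Let $e\notin m$ be a point, and suppose that $A:=\{a\in m\mid e\in S_a\}$ has at least three elements. Then there are a traceless matrix $C_0\neq0$ and a surjective map $\la\colon Z_p^\#\to K^*$ with the following properties, for all $x\in Z_p^\#$.
\begin{compactenum}[\rm (i)]
\item We have $e^x=p^{g(x)}$, where $g(x)\in L_m$ satisfies $\tr g(x)\neq2$ and $C(g(x))=\la(x)C_0$.
\item For all $a=K\xi\in A$, we have $\xi C_0\wedge\xi\neq0$ and
\[ \iota_a(x)=\tau_\xi\Bigl(\frac{4}{\la(x)\,(\xi C_0\wedge\xi)}\Bigr). \]
\end{compactenum}
\end{lemma}
\begin{proof}
Let $a\in A$. We first work in coordinates on $pa$, with $a=\infty$ and $p=0$. Since $e\in S_a$, we can write $e=w_a^h$, where $w_a\in m\setminus\{a\}$ and $h=\operatorname{diag}(\kappa,\kappa^{-1})$. Here $\kappa\neq1$, because $e\notin m$. For $x=v(t)\in Z_p^\#$, Lemma~\ref{lem:matrix}(i) gives
\begin{equation}\label{eq:hx}
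hx=z'_a(x)\,v(t/\kappa)\,z_a(x),\qquad
z'_a(x)=u\Bigl(\frac{\kappa(\kappa-1)}{t}\Bigr),\quad z_a(x)=u\Bigl(\frac{1-\kappa}{t}\Bigr).
\end{equation}
The maps $z_a$ and $z'_a$ are bijections from $Z_p^\#$ to $Z_a^\#$ that commute with taking inverses. Let $b_a(x)$ be the image of $w_a$ under $z'_a(x)$. It follows from \eqref{eq:hx} that $e^x=p^{g(x)}$, where
\begin{equation}\label{eq:gx}
g(x)=y\,z_a(x)\quad\text{for some }y\in Z_{b_a(x)}^\#.
\end{equation}
By Lemma~\ref{lem:free}, the element $g(x)$ does not depend on $a$.

We now pass to coordinates on $m$. Equation \eqref{eq:gx} is the decomposition of Lemma~\ref{lem:matrix}(ii) with respect to $a$. As $z_a(x)\neq1$, we have $\tr g(x)\neq2$; we put $C_x:=C(g(x))$. Written without a choice of basis, the first formula of Lemma~\ref{lem:matrix}(iii) says that
\begin{equation}\label{eq:za}
z_a(x)=\tau_\xi\Bigl(\frac{2}{\xi C_x\wedge\xi}\Bigr)\qquad\text{for }a=K\xi\in A.
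\end{equation}
A traceless matrix $C$ is determined by the binary quadratic form $\xi\mapsto\xi C\wedge\xi$, and hence by the values of this form on three pairwise independent vectors. Since $z_a(x^{-1})=z_a(x)^{-1}$ for all $a\in A$, we obtain $C_{x^{-1}}=-C_x$.

Fix $a\in A$, choose the basis so that $a=\infty$, and let $(\rho,\sigma)$ be the second row of $C_x$. By Lemma~\ref{lem:matrix}(iii),
\[ b_a(x)=\frac{\sigma-1}{\rho},\qquad b_a(x^{-1})=\frac{\sigma+1}{\rho}. \]
These points are the images of $w_a$ under the translation $z'_a(x)$ and its inverse. Therefore
\begin{equation}\label{eq:w}
w_a=\sigma/\rho,\qquad z'_a(x)=u(-1/\rho),\qquad z_a(x)=u(2/\rho)=z'_a(x)^{-2}.
\end{equation}
The first equation means that $\xi C_x$ spans $w_a$ whenever $a=K\xi\in A$. So for any $x,x'$, the matrices $C_x$ and $C_{x'}$ map three distinct points in the same way. If one of them is invertible, they are proportional. If neither is, they are nilpotent with the same image, and again proportional. Hence $C_x=\la(x)C_0$ for a fixed $C_0\neq0$. The map $\la$ is surjective by \eqref{eq:za}, because $z_a$ is surjective. This proves (i).

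Finally, we read the relation $z_a(x)=z'_a(x)^{-2}$ in the coordinates on $pa$. By \eqref{eq:hx} it says that $\kappa=1/2$. Hence $z_a(x)^2=u(1/t)=\iota_a(x)$, and (ii) follows from \eqref{eq:za}.
\end{proof}

\begin{proposition}\label{prop:closed}
The set $\Pi:=m\cup p^{L_m}$ is invariant under $Z_q$ for every $q\in\Pi$.
\end{proposition}
\begin{proof}
Write $\eps=\eps_m$. As $\Pi$ is invariant under $L_m$, it is enough to show that $Z_p$ maps $\Pi$ into itself. The group $Z_p$ fixes $p$, and $b^{Z_p}\subseteq\{b\}\cup p^{Z_b}$ for $b\in m$. We treat the remaining points in two steps.

\smallskip\noindent
{\em Step 1: If $q=p^g$ with $g\in L_m\setminus\{\pm1\}$, then $q$ is collinear with $p$, and $q^{Z_p}\subseteq\Pi$.}

The element $g$ fixes at most two points of $m$, and for every other $a\in m$ we have $q\in W_a$. By Lemmas~\ref{lem:W}(ii) and~\ref{lem:free}, $L_{pa}$ acts freely on $W_a\cup S_a$. In particular $Z_p$ moves $q$, so $p$ and $q$ are collinear.

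Suppose that some $e\in q^{Z_p}$ is not in $\Pi$. Then $e\in S_a$ for all $a$ moved by $g$, so Lemma~\ref{lem:key} applies. The line $n=pq$ consists of $p$, $e$ and the points $e^x$ with $x\in Z_p^\#$. Hence the set $T:=\{t\in L_m\mid p^t\in n\}$ is given by
\begin{equation}\label{eq:T}
T=\{1\}\cup\{t\in L_m\mid\tr t\neq2,\ C(t)\in K^*C_0\}.
\end{equation}
Let $1\neq t\in T$. Then $t^{-1}\in T$ by \eqref{eq:T}, so the line $n^t$ contains $p$ and $p^t$, and $n^t=n$. It follows that $T$ is a subgroup of $L_m$. It does not contain $-1$, because $C(-1)=0$.

Now $g\in T\setminus\{1\}$. If $\tr g=-2$, then $g^2\in T$ is a non-trivial transvection, which contradicts \eqref{eq:T}. So $\tr(-g)\neq2$, and by \eqref{eq:cayley}, $C(-g)$ is a non-zero multiple of $C(g)$. Thus $-g\in T$ and $-1\in T$, again a contradiction.

\smallskip\noindent
{\em Step 2: We have $(p^\eps)^{Z_p}\subseteq\Pi$.}

Choose $a\in m$, put $\ell=pa$, and choose $q\in\ell\setminus\{p,a\}$. By Lemma~\ref{lem:free} we have $p^\eps\notin p^{Z_a}$, so $\ell^\eps\cap\ell=\{a\}$. Since $q\in p^{L_m}$, what we have proved so far also applies to $q$: the point $q$ is collinear with $p^\eps$, and $Z_q$ maps $\Pi\setminus\{q^\eps\}$ into $\Pi$.

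Let $y\in Z_q$ map $a$ to $p$. Every element of $Z_p$ has the form $y^{-1}zy$ with $z\in Z_a$. The point $r=(p^\eps)^{y^{-1}}$ lies in $\Pi$. It is distinct from $p^\eps$ and lies on the line through $q$ and $p^\eps$. This line is not $\ell^\eps$, so $r\notin\ell^\eps$. As $z$ stabilizes $\Pi$ and $\ell^\eps$, we get $r^z\in\Pi\setminus\ell^\eps$. In particular $r^z\neq q^\eps$, and hence $r^{zy}\in\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym} for anisotropic pairs]
Let $\ell=pa$. We have just seen that $\ell^{\eps_m}\neq\ell$. By Proposition~\ref{prop:closed}, $\Pi$ is the smallest set of points that contains $\ell\cup m$ and is invariant under $Z_q$ for each of its points $q$. This description is symmetric in $\ell$ and $m$. So is the set $W_a$, by Lemma~\ref{lem:W}(ii). By Lemma~\ref{lem:free}, $\Pi\setminus W_a=m\cup p^{B_m}$, and this is the union of the lines in $\Ss(\ell,m)$. It is therefore also the union of the lines in $\Ss(m,\ell)$. All these lines pass through $a$, so $\Ss(\ell,m)=\Ss(m,\ell)$.
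\end{proof}

\subsection{Reflections and quadratic forms}

The following two theorems are all that we will need from this section.

\begin{theorem}\label{th:reflection}
For any two lines $\ell,m$ through a point $a$, there is a line $n$ through $a$ such that $\ell^{\eps_n}=m$.
\end{theorem}
\begin{proof}
If $\ell=m$, take $n=m$. Otherwise let $\Ss=\Ss(\ell,m)=\Ss(m,\ell)$. This set contains the three distinct lines $m$, $\ell$ and $\ell^{\eps_m}$. The group $B_m$ fixes $m$ and is transitive on $\Ss\setminus\{m\}$, and $B_\ell$ fixes $\ell$ and is transitive on $\Ss\setminus\{\ell\}$. Hence $\langle B_\ell,B_m\rangle$ is doubly transitive on $\Ss$. Let $d$ be an element of this group that maps $(\ell,\ell^{\eps_m})$ to $(\ell,m)$, and take $n=m^d$.
\end{proof}

\begin{theorem}\label{th:quadratic}
Let $m$ be a line with coordinates over $K$, and let $p$ be collinear with some point of $m$. Then there are a quadratic form $Q$ on $K^2$ and a map $\la\colon Z_p^\#\to K^*$ such that a point $a=K\xi$ of $m$ is collinear with $p$ if and only if $Q(\xi)\neq0$, and in that case
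\[ \iota_a(x)=\tau_\xi\Bigl(\frac{1}{\la(x)Q(\xi)}\Bigr)\qquad\text{for all }x\in Z_p^\#. \]
\end{theorem}
\begin{proof}
Suppose first that $p\perp c$ for some $c=K\xi_0\in m$; this includes the case $p\in m$. Choose $\xi_1$ with $\xi_1\wedge\xi_0=1$, and define $\la$ by $\iota_{K\xi_1}(x)=\tau_{\xi_1}(1/\la(x))$. The group $Z_c$ centralizes $x$ and is transitive on the vectors $\xi$ with $\xi\wedge\xi_0=1$. So the statement holds with $Q(\xi)=(\xi\wedge\xi_0)^2$.

Otherwise $p\notin m$ is collinear with all points of $m$. Let $e=p^{\eps_m}$, let $a\in m$ be arbitrary, and put $\ell=pa$. By Proposition~\ref{prop:sym}, the line $ae=\ell^{\eps_m}$ belongs to $\Ss(m,\ell)\setminus\{\ell\}$. This means that $e\in S_a$. Hence Lemma~\ref{lem:key} applies with $A=m$, and we can take $Q(\xi)=\frac14\,\xi C_0\wedge\xi$.
\end{proof}

\section{From the group to the Lie algebra}\label{sec4}

\subsection{Construction of the field}

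Coordinates over $K$ on a line $m$ make each $Z_a$, for $a\in m$, into a one-dimensional $K$-vector space, by the rule $s\cdot\tau_\xi(t)=\tau_\xi(st)$. We first show that all these structures fit together.

\begin{proposition}\label{prop:field}
There is a field $k$, and each $Z_p$ has the structure of a one-dimensional $k$-vector space, such that
\begin{compactenum}[\rm (i)]
\item every line has coordinates over $k$ that induce the given structure at each of its points;
\item for all $g\in G$, conjugation by $g$ is a $k$-linear map from $Z_p$ to $Z_{p^g}$.
\end{compactenum}
\end{proposition}
\begin{proof}
Let $a\in m$. The stabilizer of $a$ in $L_m$ acts on $Z_a$ as the group of non-zero squares of $K$, and the squares generate $K$ additively. Hence the image of $K$ in $\End(Z_a)$ is determined by $L_m$. If $n$ is a line through $a$, then $\eps_n$ centralizes $Z_a$. By Theorem~\ref{th:reflection}, this image is therefore the same for all lines through $a$. We denote it by $K_a$.

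For distinct $a,b\in m$, the isomorphisms $K_a\cong K\cong K_b$ give an isomorphism $\theta_{ab}\colon K_a\to K_b$. By \eqref{eq:iota}, it is characterized by
\[ \iota_b(s\cdot x)=\theta_{ab}(s)^{-1}\cdot\iota_b(x)\qquad(s\in K_a^*,\ x\in Z_a^\#), \]
so it does not depend on the coordinates. Clearly $\theta_{ba}=\theta_{ab}^{-1}$.

Let $p$ be collinear with both $a$ and $b$. By Theorem~\ref{th:quadratic}, for $s\in K_p^*$, both $\theta_{pa}(s)$ and $\theta_{pb}(s)$ correspond to the element $\la(s\cdot x)/\la(x)$ of $K$. Hence $\theta_{ab}\circ\theta_{pa}=\theta_{pb}$. In the situation of Lemma~\ref{lem:basic}(ii), it follows that the composites of the maps $\theta$ along $p,a,b,q$ and along $p,c,q$ are equal. By induction on the length, the composite along any closed path is the identity.

The collinearity graph is connected, so the maps $\theta_{ab}$ identify all $K_a$ with one field $k$, and (i) holds. It suffices to check (ii) for $g\in Z_q$. If $p\perp q$, then $g$ centralizes $Z_p$; otherwise (ii) is clear in coordinates on $pq$.
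\end{proof}

From now on, all coordinates are as in Proposition~\ref{prop:field}(i).

\subsection{Construction of the Lie algebra}

\begin{construction}
Let $\T$ be the union of the sets $Z_p^\#$; they are disjoint by Lemma~\ref{lem:basic}(iv). For $x\in Z_p^\#$ and $y\in Z_q^\#$, we define $\form xy\in k$ by
\[ \form xy=0\ \text{ if }p\perp q,\qquad y=\form xy\cdot\iota_q(x)\ \text{ otherwise.} \]
If $p$ and $q$ lie on a common line, then \eqref{eq:iota} shows that, in coordinates,
\begin{equation}\label{eq:trace}
\form xy=\tr\bigl((x-1)(y-1)\bigr).
\end{equation}
So the pairing is symmetric and homogeneous in both variables. It is $G$-invariant by Proposition~\ref{prop:field}(ii).

For $x\in\T$, let $\hat x$ be the function $y\mapsto\form xy$ on $\T$. We put $\E:=\{\hat x\mid x\in\T\}$, and we let $\g$ be the $k$-span of $\E$. The pairing extends to a non-degenerate symmetric bilinear form on $\g$, with $\form{w}{\hat x}=w(x)$. The group $G$ acts linearly on $\g$, with $\hat x^g=\widehat{x^g}$, and it preserves this form.
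\end{construction}

\begin{lemma}\label{lem:j}
For every line $m$ with coordinates, there is an injective linear map $j_m\colon\sla_2(k)\to\g$ such that $j_m(y-1)=\hat y$ for all non-trivial transvections $y$ of $L_m$.
\end{lemma}
\begin{proof}
Let $x\in Z_p^\#$ and $y=\tau_\xi(t)$. By Theorem~\ref{th:quadratic} we have $\form xy=\la(x)\,t\,Q(\xi)$, unless $p$ is collinear with no point of $m$, in which case $\form xy=0$ for all $y$. Since
\[ y-1=t\begin{bmatrix}\xi_1\xi_2&\xi_2^2\\-\xi_1^2&-\xi_1\xi_2\end{bmatrix}, \]
the value $\hat y(x)$ is in both cases a linear function of $y-1$. The matrices $y-1$ span $\sla_2(k)$, so $j_m$ exists. By \eqref{eq:trace} it is an isometry for the trace form, which is non-degenerate.
\end{proof}

\begin{theorem}\label{th:lie}
There is a $G$-invariant Lie bracket on $\g$ for which $\g$ is central simple, the form is invariant, and the maps $j_m$ are homomorphisms. Orthogonal elements of $\E$ commute. For $x\in\T$, $w\in\g$ and $s\in k$, we have
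\begin{equation}\label{eq:exp}
[\hat x,[\hat x,w]]=-2\form{\hat x}{w}\hat x,\qquad w^{s\cdot x}=\exp(-s\ad\hat x)(w).
\end{equation}
\end{theorem}
\begin{proof}
For $x\in\T$, define $D_x\in\End_k(\g)$ by $D_x(w)=\frac12(w^x-w^{x^{-1}})$. We claim that
\begin{equation}\label{eq:poly}
w^{s\cdot x}=w+sD_x(w)-s^2\form{\hat x}{w}\hat x.
\end{equation}
By linearity we may assume that $w=\hat y$ with $y\in\T$. If $\form xy=0$, then $s\cdot x$ commutes with $y$; so $D_x(\hat y)=0$ and \eqref{eq:poly} holds. Otherwise $x=1+X$ and $y=1+Y$ in coordinates on a line $m$, and
\[ (1-sX)Y(1+sX)=Y+s[Y,X]-s^2\tr(XY)X. \]
Applying $j_m$, we obtain \eqref{eq:poly}, with $D_x(\hat y)=j_m([Y,X])$.

In both cases $D_x(\hat y)=-D_y(\hat x)$. So every linear relation between the elements $\hat x$ also holds between the operators $D_x$. There is thus a bilinear bracket on $\g$ with $[w,\hat x]=D_x(w)$. It is alternating and $G$-invariant, the maps $j_m$ preserve brackets, and orthogonal elements of $\E$ commute.

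We now substitute \eqref{eq:poly} into the identities
\[ [w,w']^{s\cdot x}=[w^{s\cdot x},(w')^{s\cdot x}],\quad \form{w^{s\cdot x}}{(w')^{s\cdot x}}=\form w{w'},\quad (w^{s\cdot x})^{t\cdot x}=w^{(s+t)\cdot x}. \]
They have degree at most $4$ in each of $s$ and $t$, and $|k|\geq5$, so we may compare coefficients. The coefficient of $s$ in the first identity shows that $D_x$ is a derivation, which gives the Jacobi identity. The coefficient of $s$ in the second shows that the form is invariant. The coefficient of $st$ in the third gives $D_x^2(w)=-2\form{\hat x}{w}\hat x$, and \eqref{eq:exp} follows.

Let $I$ be an ideal and $0\neq w\in I$. By \eqref{eq:exp}, $I$ contains every element of $\E$ that is not orthogonal to $w$, and there is at least one such element. The collinearity graph is connected, so $\E\subseteq I$ and $\g$ is simple. Finally, $k\hat x=[\hat x,[\hat x,\g]]$ is stable under the centroid of $\g$. The centroid is a field, so it equals $k$.
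\end{proof}

\begin{proof}[Proof of part {\rm (i)} of the Main Theorem]
By Theorem~\ref{th:lie}, the elements of $\E$ are extremal, and any two of them commute or generate $\sla_2(k)$. By \eqref{eq:exp}, $Z_p$ maps isomorphically onto $\exp(k\ad\hat x)$ for $x\in Z_p^\#$. The center of $G$ fixes every element of $\T$, so it lies in $N$.

Let $M_p$ be the subgroup generated by all $y\in\T$ with $\hat y\in k\hat x$. Since $\form xx=0$, this subgroup is abelian. It is normalized by $N$, and $[N,Z_p]\leq N\cap M_p$. The groups $N\cap M_p$ therefore generate a normal subgroup $N_0$ of $G$ that contains $[N,G]$. They are abelian normal subgroups of $N$, so $N_0$ is locally nilpotent by Fitting's theorem.
\end{proof}

\subsection{The root groups}

Let $m$ be a line with coordinates, and let $p$ be its point $\infty$. We put
\[ e_+=\widehat{u(1)},\qquad e_-=\widehat{v(1)},\qquad h=[e_+,e_-], \]
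so that $[h,e_\pm]=\pm2e_\pm$ and $\form{e_+}{e_-}=1$. Every pair of elements of $\E$ with pairing $1$ has this form, after conjugating the coordinates by an element of $\mathrm{GL}_2(k)$. Let $M$ be the orthogonal complement of $j_m(\sla_2(k))$.

\begin{lemma}\label{lem:grading}
There is a $\mathbb Z$-grading $\g=\bigoplus_{i=-2}^2\g_i$ such that
\[ \g_{\pm2}=ke_\pm,\qquad\g_0=kh\oplus M_0,\qquad M=\g_{-1}\oplus M_0\oplus\g_1,\qquad[e_\pm,M_0]=0, \]
and such that $\ad e_\pm\colon\g_{\mp1}\to\g_{\pm1}$ is bijective. On $\g_i$, the operator $\ad h$ acts as $i$, and the element $d(t)=\operatorname{diag}(t^{-1},t)$ of $L_m$ acts as $t^i$. In particular, $\eps_m$ acts as $(-1)^i$.
\end{lemma}
\begin{proof}
We have $\g=j_m(\sla_2(k))\oplus M$. Let $E$ and $F$ be the restrictions of $\ad e_+$ and $\ad e_-$ to $M$. By \eqref{eq:exp}, $E^2=F^2=0$, and then the relations of $\sla_2$ give $EFE=E$ and $FEF=F$. Hence $EF$, $FE$ and $1-EF-FE$ are orthogonal idempotents. Let $\g_1$, $\g_{-1}$ and $M_0$ be their images. Then $E$ and $F$ vanish on $M_0$ and induce mutually inverse maps between $\g_{-1}$ and $\g_1$.

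For $0\neq w\in\g_1$, the elements $u(s)$ and $v(s)$ act on the vectors $Fw$ and $-w$ as they do on the row vectors $(1,0)$ and $(0,1)$, by \eqref{eq:exp}. This gives the statements about $\ad h$ and $d(t)$.

If $[\g_i,\g_j]$ has a non-zero component in $\g_l$, then the integer $r=i+j-l$ is zero in $k$, and $t^r=1$ for all $t\in k^*$. If $r\neq0$, then $k$ is finite and $r$ is divisible by $\cha(k)(|k|-1)\geq20$. This is impossible, since $|r|\leq6$.
\end{proof}

The spaces $\g_{\geq i}$ depend only on $p$, and not on $m$, because
\[ \g_{\geq2}=ke_+,\quad\g_{\geq1}=[e_+,e_+^\perp],\quad\g_{\geq0}=\{w\mid[e_+,w]\in ke_+\},\quad\g_{\geq-1}=e_+^\perp. \]

\begin{definition}
We let $U_p$ be the group of all $g\in G/N$ such that $w^g-w\in\g_{\geq i+1}$ for all $i$ and all $w\in\g_{\geq i}$.
\end{definition}

We identify $Z_p$ with its image in $G/N$. It is contained in $U_p$ by \eqref{eq:exp}, and it is central in $U_p$ because $U_p$ fixes $e_+$.

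\begin{proposition}\label{prop:U}
\begin{compactenum}[\rm (i)]
\item The group $U_p$ acts regularly on $\{e\in\E\mid\form{e_+}{e}=1\}$.
\item The map $\varphi\colon U_p\to\g_{-1}$ that sends $g$ to the $\g_{-1}$-component of $e_-^g$ is a surjective homomorphism with kernel $Z_p$.
\item If $\cha(k)\neq3$, then every extremal element of $\g$ belongs to $\E$.
\end{compactenum}
\end{proposition}
\begin{proof}
Let $\form{e_+}{\hat y}=1$ with $y\in Z_q^\#$, and let $\ell=pq$. Choose $n$ as in Theorem~\ref{th:reflection}. Then $\eps_\ell\eps_n$ maps $\ell$ to $m$. It induces an element of $U_p$, since both reflections act as $(-1)^i$ on $\g_{\geq i}/\g_{\geq i+1}$. A suitable element of $Z_p$ then moves the image of $q$ to the point $0$ of $m$. In this way $\hat y$ is mapped to a multiple of $e_-$ whose pairing with $e_+$ is $1$, that is, to $e_-$. An element of $U_p$ that fixes $e_-$ stabilizes all $\g_{\leq i}$ as well as all $\g_{\geq i}$. So it stabilizes all $\g_i$, and it is trivial. This proves (i).

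The map $\varphi$ is a homomorphism by the definition of $U_p$. We have $\varphi(d(t)^{-1}g\,d(t))=t\varphi(g)$, so its image is a subspace. By Lemma~\ref{lem:basic}(i) and (iii), every point lies on a line with at least three points collinear with $p$. Three pairwise independent nilpotent matrices span $\sla_2(k)$. By Lemma~\ref{lem:j} and part (i), the elements $e_-^g$ with $g\in U_p$ therefore span $\g$, and $\varphi$ is surjective. Clearly $Z_p\leq\ker\varphi$.

Now let $e$ be an extremal element with $\form{e_+}{e}=1$ whose $\g_{-1}$-component is zero. By \eqref{eq:exp}, $u(s)$ changes the coefficient of $h$ in $e$ by $-s$. After applying an element of $Z_p$, we can thus assume that
\[ e=e_-+w_0+w_1+w_2,\qquad w_0\in M_0,\ w_1\in\g_1,\ w_2\in\g_2. \]
Then $[e,e_+]=-h$, so $[e,[e,e_+]]=-2e_-+w_1+2w_2$. This is a multiple of $e$, and hence $w_0=w_2=0$ and $3w_1=0$. If $\cha(k)\neq3$, we get $e=e_-$. The same holds in any characteristic if $e\in\E$: in that case $e$ is orthogonal to $e_-$, so $[e_-,w_1]=[e_-,e]=0$ and $w_1=0$.

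Applying this to $e=e_-^g$ with $g\in\ker\varphi$, and using (i), we find that $\ker\varphi=Z_p$. This proves (ii). For (iii), let $e$ be any extremal element. The form is non-degenerate, so we can choose $e_+\in\E$ with $\form{e_+}{e}=1$. By (ii), some element of $U_p$ makes the $\g_{-1}$-component of $e$ zero. So $e$ lies in the $U_p$-orbit of $e_-$.
\end{proof}

\begin{proof}[Proof of parts {\rm (ii)} and {\rm (iii)} of the Main Theorem]
Part (ii) is Proposition~\ref{prop:U}(iii). Suppose that no two distinct members of $\Sigma$ commute. Then $\form xy=0$ if and only if $x$ and $y$ belong to the same member. Hence $x\mapsto\hat x$ is injective, so $N$ centralizes $\T$ and $N=Z(G)$. Moreover, $\Sigma$ is identified with $\{ke\mid e\in\E\}$, and $G/N$ acts faithfully on it. Indeed, if $g$ fixes every point and $x\in Z_p$, then $x$ and $x^g$ are elements of $Z_p$ with the same action on $\Sigma$, so $x=x^g$.

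By Proposition~\ref{prop:U}(i), $U_p$ fixes $p$ and acts regularly on $\Sigma\setminus\{p\}$. By construction $g^{-1}U_pg=U_{p^g}$, and the groups $U_p\geq Z_p$ generate $G/N$. So they define a Moufang set with little projective group $G/Z(G)$, and $G$ is doubly transitive. Finally, $Z_p$ is central in $U_p$, and $U_p/Z_p\cong\g_{-1}$ is abelian.
\end{proof}

\subsection{Identification of the algebraic groups}

\begin{proof}[Proof of part {\rm (iv)} of the Main Theorem]
Suppose that $Z_{p_1},\dots,Z_{p_r}$ generate $G$, and choose $x_i\in Z_{p_i}^\#$. By \eqref{eq:exp}, the subalgebra generated by the $\hat x_i$ is $G$-invariant, so it contains $\E$. By Theorem~\ref{th:quoted}(i), $\g$ is finite-dimensional. By Lemma~\ref{lem:grading} and Theorem~\ref{th:quoted}(ii), $\GG=\Aut(\g)^\circ$ is adjoint and absolutely simple, and $\g=[\Lie(\GG),\Lie(\GG)]$. In particular, $\g$ contains all root spaces of $\GG$.

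The grading defines a cocharacter $\mu$ of $\GG$, and $\exp(k\ad e_+)$ lies in the unipotent radical of the parabolic subgroup attached to $\mu$. Hence $G/N\leq\GG(k)^+$. This subgroup is normal, because $\E$ is the set of all extremal elements. By Theorem~\ref{th:quoted}(iii), $G/N=\GG(k)^+$.

Let $\Phi$ be the relative root system with respect to a maximal split torus containing the image of $\mu$, ordered so that $\mu$ is dominant. Since $\dim\g_2=1$, the highest root $\alpha$ is the only root with $\langle\alpha,\mu\rangle=2$, and its root space is $ke_+$. Call a root long if it has the same length as $\alpha$. The long roots are conjugate under the relative Weyl group, so their root spaces are spanned by elements of $\E$.

No element of $\E$ lies in $\g_{\mp1}$: it would be orthogonal to $e_\pm$ and hence commute with it, contrary to Lemma~\ref{lem:grading}. So $\langle\beta,\mu\rangle=0$ for all long roots $\beta\neq\pm\alpha$, and $\alpha$ is not the sum of two long roots. The irreducible root systems with this property are $C_n$ and $BC_n$ with $n\geq1$. If $n\geq2$, there is a long root $\beta\neq\pm\alpha$. Its root space lies in $\g_0$, so it is orthogonal to $e_+$ and yields a point $q\neq p$ with $q\perp p$. This proves that $n=1$ in the situation of (iii).

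Conversely, let $\GG$ be as in the statement, and let $\Sigma$ be the class of long root subgroups of $\GG(k)^+$. It generates $\GG(k)^+$ by Theorem~\ref{th:quoted}(iii). By the Bruhat decomposition, any two members are simultaneously conjugate to the root subgroups of two long roots $\beta,\gamma\in\Phi$. If $\gamma=-\beta$, they form an $\SL_2$-pair over $k$, because $\beta$ has multiplicity one. Otherwise no $i\beta+j\gamma$ with $i,j\geq1$ is a root, and they commute.
\end{proof}

As an illustration, we show that over finite fields our hypothesis forces finiteness.

\begin{corollary}
Let $q$ be a power of a prime greater than $3$. Let $G$ be generated by a conjugacy class $\Sigma$ of at least two subgroups, any two distinct members of which form an $\SL_2$-pair over $\mathbb F_q$. Then $G/Z(G)$ is isomorphic to $\PSL_2(q)$ or $\PSU_3(q)$.
\end{corollary}
\begin{proof}
A finite subset of $\Sigma$ with at least two elements generates a subgroup $G_0$, and it lies in a single class $\Sigma_0$ of transvection subgroups of $G_0$. The absolutely simple groups of relative rank one over $\mathbb F_q$ have type $A_1$ or ${}^2\!A_2$. By the Main Theorem and Proposition~\ref{prop:U}, $|\Sigma_0|\leq q^3+1$. Hence $\Sigma$ is finite, and we can take $G_0=G$.
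\end{proof}

\subsection{Some final remarks}\label{sec:final}

\begin{remark}
The Main Theorem fails over $\mathbb F_3$. If $V$ is a vector space over $\mathbb F_4$, then any two subgroups of order $3$ of $V\rtimes\mathbb F_4^*$ generate $\PSL_2(3)$, but the action on these subgroups is not doubly transitive when $\dim V\geq2$.

In characteristic $2$ the reflections are trivial, and our proof does not apply. There are also further examples: if $E^2\subseteq k\subsetneq E$, then any two distinct conjugates of $u(k)$ in $\SL_2(E)$ generate a copy of $\SL_2(k)$.
\end{remark}

\begin{remark}
Timmesfeld's abstract transvection groups \cite{Tim01} allow more general rank one groups in place of $\SL_2(K)$, for instance those of Jordan division algebras. The groups of index $E_{7,1}^{48}$ and $E_{8,1}^{91}$, which come from forms of tensor products of two composition algebras \cite{BDS}, are examples of this kind without commuting pairs. Our argument depends on the decompositions of Lemma~\ref{lem:matrix}, which are special to commutative fields, and we do not know whether part (iii) of the Main Theorem holds in that generality.
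\end{remark}

\end{document}
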